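\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\prob}{\mathscr{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\fhi}{\varphi}
\newcommand{\cont}{\mathrm{C}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Cb}{\mathrm{C}_{\mathrm{b}}}
\newcommand{\wh}{\widehat}

\title[Minimal harmonic functions give the Iwasawa decomposition]{Minimal harmonic functions give the Iwasawa decomposition of a Gelfand pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

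\begin{document}
\begin{abstract}
We give a short and elementary proof of Monod's theorem that a Gelfand pair $(G,K)$ factors as $G=KP$ with $P$ amenable. The subgroup $P$ is the stabiliser of the ray through a minimal positive harmonic function on $G/K$.

The argument applies to all locally compact groups and uses no boundary theory. That $G/P$ is the Furstenberg boundary is deduced afterwards.
\end{abstract}
\maketitle
\thispagestyle{empty}

Fix a locally compact group $G$, a left Haar measure $\lambda$ on $G$ and a compact subgroup $K<G$ with Haar probability measure $dk$. Functions are real-valued, and a \emph{measure} on $G$ is a positive linear functional on the space $\Cc(G)$ of compactly supported continuous functions. Translation and convolution are written
\[
(gf)(x)=f(g\inv x),\qquad (gh)(f)=h(g\inv f),\qquad f*\fhi=\int_G f(y)\,y\fhi\,d\lambda(y)
\]
for functions $f,\fhi$ and a measure $h$. The bi-$K$-invariant functions $\fhi\geq 0$ in $\Cc(G)$ with $\lambda(\fhi)=1$ form a convex set $\sA$, which is a semigroup under convolution.

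One calls $(G,K)$ a \textbf{Gelfand pair} when any two bi-$K$-invariant bounded measures on $G$ commute. In that case $\sA$ is commutative, and this is all we shall use.

\begin{defi*}
A measure $h$ on $G$ is \textbf{harmonic} if $h(f*\fhi)=h(f)$ for all $f\in\Cc(G)$ and $\fhi\in\sA$. A harmonic measure $h\neq0$ is \textbf{minimal} if every harmonic measure $\ell\leq h$ is a multiple of $h$.
\end{defi*}

Such an $h$ has the continuous density $y\mapsto h(y\fhi)$, so these are simply the non-negative functions on $G/K$ with the mean value property. For $G=\mathrm{SL}_2(\RR)$ and $K=\mathrm{SO}(2)$ they are the non-negative harmonic functions on the disc. The minimal ones are the multiples of Poisson kernels, and the ray through a Poisson kernel is stabilised by a Borel subgroup.

Monod~\cite{Monod20} discovered that every Gelfand pair has a co-compact amenable subgroup $P$ with $G=KP$, and remarked that his proof does not explain how $P$ arises from $(G,K)$. We prove his theorem by showing that the recipe for the disc always works.

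\begin{thm*}
Every Gelfand pair $(G,K)$ has a minimal harmonic measure. For any such measure $h$, the closed subgroup
\[
P=\{g\in G: gh\in\RR h\}
\]
is amenable and satisfies $G=KP$. In particular, $P$ is co-compact.
\end{thm*}

Here amenability means the existence of a left-invariant mean on the space $\Cb(P)$ of bounded continuous functions; this is equivalent to the fixed-point property~\cite{Greenleaf}.

The proof relies only on the theorems of Krein--Milman, Hahn--Banach, Dini and Stone--Weierstrass. Both $G=KP$ and the amenability of $P$ are read off from a single limit formula, the Proposition below. A separate argument, not needed for the Theorem, shows that $P$ is the canonical subgroup of~\cite[Cor.~1]{Monod20}:

\begin{cor*}
The subgroups $P$ of the Theorem are conjugate to each other and are exactly the maximal co-compact amenable closed subgroups of $G$. The Furstenberg boundary of $G$ is $G/P$.
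\end{cor*}

We know of two earlier proofs of the decomposition. Monod's starts from the universal irreducible affine flow and its identification with the probability measures on the Furstenberg boundary. It uses the Markov--Kakutani theorem to obtain a \emph{relatively} amenable subgroup. Amenability then takes a second argument, based on the Caprace--Monod characterisation of relative amenability, Kat\v{e}tov extension and strong proximality. Wendt and Yamashita~\cite{WY} recently gave a proof for second countable groups. It goes through a topological model of the Poisson boundary of a random walk and Zimmer's theorem that the action on this boundary is amenable. None of these ingredients is needed here.

The ideas that we do use have a long history. Studying a convolution equation through the extreme rays of its cone of positive solutions is the method of Choquet--Deny~\cite{CD}, which Furstenberg developed for semi-simple groups~\cite{Fur65}. Averaging over $K$ to prove transitivity on a boundary goes back to~\cite{Fur63} and also appears in~\cite{Monod20,WY}; our version is a special case of the uniqueness of representing measures in Choquet theory~\cite{Phelps}. The Proposition is a variant of Derriennic's zero-two law~\cite{Der}. That minimal harmonic functions produce almost invariant measures is due to Biane--Germain~\cite{BG} and Kaimanovich~\cite{Kai}. Our contribution is to combine these ideas into a direct proof that needs neither a boundary nor a random walk.

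Finally, Monod's recent preprint~\cite{Monod26} extends a variant of Furstenberg's invariant ray theorem to Gelfand pairs. We have seen only its abstract and a few excerpts. It may overlap with our description of $P$, for which we therefore claim no priority.

\medskip
\emph{Proof of the Theorem.}
Let $\sH$ be the cone of harmonic measures. Since $g(f*\fhi)=(gf)*\fhi$, the group $G$ preserves $\sH$ and its set of minimal elements. For $h\in\sH$ and $\fhi,\psi\in\sA$, commutativity gives
\[
h(\fhi)=h(\fhi*\psi)=h(\psi*\fhi)=h(\psi).
\]
Let $B$ be the set of $h\in\sH$ for which this common value is $1$. It is convex, $K$-invariant and contains $\lambda$. For every $f\in\Cc(G)$, some multiple of an element of $\sA$ dominates $|f|$. Hence each non-zero $h\in\sH$ has a multiple in $B$, and $B$ is compact for pointwise convergence on $\Cc(G)$.

By Krein--Milman, $B$ has an extreme point $h$. This point is minimal, because a harmonic $\ell\leq h$ other than $0$ and $h$ expresses $h=\ell+(h-\ell)$ as a proper convex combination of the normalisations of $\ell$ and $h-\ell$. The set $E$ of minimal elements of $B$ is therefore non-empty.

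We record two observations. The first is that
\begin{equation}\label{eq:average}
\int_K (kh)(f)\,dk=\lambda(f)\qquad(h\in B,\ f\in\Cc(G)).
\end{equation}
Indeed, we may assume $f\geq0$ and $\lambda(f)=1$. The left side is $h(u)=h(u*\fhi)$, where $u=\int_K k\inv f\,dk$ and $\fhi\in\sA$. This equals $1$ since $u*\fhi\in\sA$.

For the second, preorder $\sA$ by divisibility, so that $\fhi$ precedes $\fhi*\psi$. By commutativity this is a directed set, and all limits in $\fhi$ are taken along it. Write $u^+=\max(u,0)$. For $h\in\sH$, $u\in\Cc(G)$ and $\psi\in\sA$ we have
\begin{equation}\label{eq:monotone}
h\big((u*\psi)^+\big)\leq h(u^+*\psi)=h(u^+).
\end{equation}
Thus the net $h((f*\fhi)^+)$ is non-increasing in $\fhi$. Minimality determines its limit:

\begin{prop*}
If $h$ is minimal, then $\displaystyle\lim_\fhi h\big((f*\fhi)^+\big)=h(f)^+$ for all $f\in\Cc(G)$.
\end{prop*}

We first finish the proof of the Theorem with it. Fix $h\in E$ and $\fhi_0\in\sA$. The subgroup $P$ is closed, being defined by the equation $gh=(gh)(\fhi_0)\,h$.

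\smallskip
\emph{The decomposition.} Let $h'\in E$ and consider the compact set $Z=Kh\cup Kh'\subseteq E$. Each $f\in\Cc(G)$ defines a function $\wh f\in\cont(Z)$ by $\wh f(\xi)=\xi(f)$. These functions form a vector space which separates points and contains $1=\wh{\fhi_0}$. By the Proposition, $(\wh f\,)^+$ is the limit of a non-increasing net of such functions, and the limit is uniform by Dini's theorem. The closure of our vector space is therefore a sublattice of $\cont(Z)$. By the lattice form of the Stone--Weierstrass theorem, it is all of $\cont(Z)$.

By~\eqref{eq:average}, every $\wh f$ has the same average over $Kh$ as over $Kh'$. Hence so does every continuous function on $Z$. If the two orbits were disjoint, the indicator function of $Kh$ would contradict this. Thus $E=Kh$. For any $g\in G$ the measure $gh$ is minimal, so it is a multiple of some $kh$. Then $k\inv g\in P$, which proves $G=KP$.

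\smallskip
\emph{Amenability.} Define means on $\Cb(G)$ by $m_\fhi(F)=h\big((\fhi_0*\fhi)\,F\big)$. Let $p\in P$, say $ph=ch$, and put $f=c\,p\fhi_0-\fhi_0$. Then $h(f)=(ph)(p\fhi_0)-h(\fhi_0)=0$. Moreover $m_\fhi(p\inv F)=c\,h\big((p\fhi_0*\fhi)\,F\big)$, so the Proposition applied to $\pm f$ gives
\[
\big|m_\fhi(p\inv F)-m_\fhi(F)\big|\leq\|F\|_\infty\;h\big(|f*\fhi|\big)\longrightarrow0 .
\]
Any weak-$*$ cluster point $m$ of the net $(m_\fhi)$ is thus a $P$-invariant mean on $\Cb(G)$.

Taking inverses, we have $G=PK$. For $F\in\Cb(P)$ we can therefore set $\widetilde F(pk)=\int_{K\cap P}F(pt)\,dt$, using the Haar probability measure of $K\cap P$. This function is well defined, and it is continuous because the multiplication $P\times K\to G$ is a closed surjection. The map $F\mapsto\widetilde F$ is linear, positive, unital and $P$-equivariant. Hence $F\mapsto m(\widetilde F)$ is an invariant mean on $\Cb(P)$. Only the Proposition remains to be proved.

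\begin{proof}[Proof of the Proposition]
Let $q(f)$ be the limit, which is also the infimum over $\fhi$. It is at least $h(f)^+$, since $h(f*\fhi)=h(f)$. As a limit of sublinear functionals, $q$ is sublinear. Given $f$, the Hahn--Banach theorem provides a linear functional $\ell\leq q$ on $\Cc(G)$ with $\ell(f)=q(f)$.

By~\eqref{eq:monotone} we have $\ell(u)\leq h(u^+)$ for all $u$, which means that $0\leq\ell\leq h$. Next, let $\psi\in\sA$ and take $\fhi=\frac1n(\psi+\psi^{*2}+\dots+\psi^{*n})\in\sA$. Then $(u-u*\psi)*\fhi=\frac1n(u*\psi-u*\psi^{*(n+1)})$, whence
\[
\ell(u-u*\psi)\leq q(u-u*\psi)\leq\tfrac2n\,h(|u|).
\]
Letting $n\to\infty$ and then replacing $u$ by $-u$, we see that $\ell$ is harmonic. By minimality, $\ell=th$ with $0\leq t\leq1$. Therefore $q(f)=t\,h(f)\leq h(f)^+$.
\end{proof}

The Theorem is now established. For the Corollary, write $\prob(X)$ for the probability measures on a compact space $X$. A compact convex $G$-space is \textbf{irreducible} if it has no proper non-empty closed convex invariant subset. The Furstenberg boundary is the compact $G$-space $X$ such that $\prob(X)$ is irreducible and admits a continuous affine $G$-map onto every irreducible compact convex $G$-space; see~\cite{Glasner}.

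\begin{proof}[Proof of the Corollary]
The subgroups $P$ are conjugate because $E=Kh$. Identify $G/P$ with $E$, on which $G$ then acts by $g\cdot\xi=g\xi/(g\xi)(\fhi_0)$. Let $\nu$ be the unique $K$-invariant element of $\prob(E)$. It has full support, and~\eqref{eq:average} reads $\nu(\wh f\,)=\lambda(f)$. We saw above that the functions $\wh f$ are dense in $\cont(E)$. For $y\in G$,
\[
\int_E\wh f(y\inv\cdot\xi)\;\xi(y\fhi_0)\,d\nu(\xi)=\int_E\xi(yf)\,d\nu(\xi)=\lambda(yf)=\nu(\wh f\,).
\]
By density, $y\nu=\wh{y\fhi_0}\,\nu$. Since $\wh f=\wh{f*\fhi_0}$, it follows that $\wh f\,\nu=\int_G f(y)\,y\nu\,d\lambda(y)$.

Let $D\subseteq\prob(E)$ be non-empty, closed, convex and invariant. Averaging over $K$ gives $\nu\in D$, so $\wh f\,\nu\in D$ whenever $f\geq0$ and $\lambda(f)=1$. By density, the Proposition and Dini's theorem, every $F\geq0$ in $\cont(E)$ is a uniform limit of functions $\wh f$ with $f\geq0$. Thus $D$ contains all probability measures of the form $F\nu$, and so $D=\prob(E)$. This proves that $\prob(G/P)$ is irreducible. Any irreducible compact convex $G$-space contains a $P$-fixed point, so it is an image of $\prob(G/P)$ by taking barycentres along the orbit of that point. Hence $G/P$ is the Furstenberg boundary.

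Finally, a co-compact amenable closed subgroup $Q<G$ fixes some $\eta\in\prob(E)$. The orbit $G\eta$ is compact and its closed convex hull is $\prob(E)$. By Milman's converse to the Krein--Milman theorem~\cite[\S1]{Phelps}, it contains the extreme points of $\prob(E)$. So $\eta$ is a Dirac mass, and $Q$ lies in a conjugate of $P$. In particular, all $P$-fixed elements of $\prob(E)$ are Dirac masses; as they form a convex set, $\delta_h$ is the only one. If $Q$ contains $P$, we conclude that $\eta=\delta_h$ and $Q=P$.
\end{proof}

\begin{rem*}
The commutativity of $\sA$ entered at exactly two points: it makes $h(\fhi)$ independent of $\fhi$, and it makes $\sA$ directed. For abelian $G$ and trivial $K$ one finds $B=\{\lambda\}$ and $P=G$, and the argument reduces to a proof that abelian groups are amenable.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{BG}
P.~Biane and E.~Germain.
Actions moyennables et fonctions harmoniques.
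\emph{C. R. Math. Acad. Sci. Paris}, 334(5):355--358, 2002.

\bibitem{CD}
G.~Choquet and J.~Deny.
Sur l'\'equation de convolution $\mu=\mu*\sigma$.
\emph{C. R. Acad. Sci. Paris}, 250:799--801, 1960.

\bibitem{Der}
Y.~Derriennic.
Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires.
\emph{Ann. Inst. H. Poincar\'e Sect. B}, 12:111--129, 1976.

\bibitem{Fur63}
H.~Furstenberg.
A Poisson formula for semi-simple Lie groups.
\emph{Ann. of Math. (2)}, 77:335--386, 1963.

\bibitem{Fur65}
H.~Furstenberg.
Translation-invariant cones of functions on semi-simple Lie groups.
\emph{Bull. Amer. Math. Soc.}, 71:271--326, 1965.

\bibitem{Glasner}
S.~Glasner.
\emph{Proximal flows}.
Lecture Notes in Mathematics 517. Springer, 1976.

\bibitem{Greenleaf}
F.~P. Greenleaf.
\emph{Invariant means on topological groups and their applications}.
Van Nostrand, 1969.

\bibitem{Kai}
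V.~A. Kaimanovich.
Amenability and the Liouville property.
\emph{Israel J. Math.}, 149:45--85, 2005.

\bibitem{Monod20}
N.~Monod.
Gelfand pairs admit an Iwasawa decomposition.
\emph{Math. Ann.}, 378:605--611, 2020. arXiv:1902.09497.

\bibitem{Monod26}
N.~Monod.
Invariant measures, Gelfand pairs and integral representations.
Preprint, arXiv:2611.14085, 2026.

\bibitem{Phelps}
R.~R. Phelps.
\emph{Lectures on Choquet's theorem}, second edition.
Lecture Notes in Mathematics 1757. Springer, 2001.

\bibitem{WY}
H.~Wendt and M.~Yamashita.
Boundaries of groups with compact-by-amenable decomposition.
Preprint, arXiv:2611.24299, 2026.

\end{thebibliography}
\end{document}
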